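\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.3in, bottom=1.2in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[A short proof of the focal radius estimate and rigidity]{A short proof of the sharp focal radius estimate and Clifford rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Wan showed that a closed two-sided immersed hypersurface
$\Sigma^m\to M^{m+1}$ with $b_p(\Sigma;\RR)\neq0$, $1\le p\le m/2$, has focal
radius at most $\pi/4$ when $M$ satisfies $\Ric_p\ge p$ and a matching
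Weitzenb\"ock bound. For complete $M$, equality occurs only for Clifford
hypersurfaces in spherical space forms. We give a short proof of both
statements under the same hypotheses. A monotone angle along the normal
geodesics, combined with the Bochner formula, gives the estimate and, at
equality, the metrics of all parallel hypersurfaces. The two focal maps then
serve as product coordinates. This removes the analysis of the ambient
curvature tensor and of the Codazzi equation from the rigidity proof.
\end{abstract}

\maketitle

\section{Introduction}

Positive curvature makes the geodesics normal to a hypersurface focus. If
$\sec\ge1$, the focal radius is at most $\pi/2$, and Guijarro--Wilhelm
\cite{GW18} described the case of equality, in which the hypersurface is
totally geodesic. A hypersurface with more topology is expected to focus
sooner. The guiding example is the Clifford hypersurface
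\begin{equation}\label{eq:Clifford}
    S^p\left(\frac1{\sqrt2}\right)\times S^{m-p}\left(\frac1{\sqrt2}\right)
    \subset S^{m+1}(1),
\end{equation}
whose focal radius is $\pi/4$.

Chow--Wan \cite{CW} proved that, under two curvature bounds adapted to
$p$-forms, this example is extremal among hypersurfaces with $b_p\neq0$, and
that it is rigid. The purpose of this note is to give a simpler proof of their
theorem. The estimate rests on the same Bochner principle as in \cite{CW}. The
main gain is in the rigidity statement, which takes up most of the original
argument.

The constant $\pi/4$ had appeared earlier in work on Gromov's band-width
conjectures \cite{Gromov}. Zhu \cite{Zhu} obtained the bound and its rigidity
for immersed tori in a three-sphere with $\sec\ge1$, and recorded an argument
of Neves for $S^1\times S^{m-1}$. In the round sphere, Ge \cite{Ge} treated the
normal injectivity radius of embedded nonspherical hypersurfaces, and
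Duan--Tian \cite{DT} recently classified the immersed ones whose two one-sided
focal radii add up to $\pi/2$.

\subsection{Setup and main results}

Fix integers $m$ and $p$ with $1\le p\le m/2$, and a Riemannian manifold
$(M^{m+1},g_M)$, not necessarily complete. Our sign convention is
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. An algebraic curvature tensor $R$
on a Euclidean space with orthonormal basis $\{e_i\}$ determines the
Weitzenb\"ock operator
\[
    q^{(p)}(R)\,\omega=-\sum_{i,j}e^i\wedge\iota_{e_j}\bigl(R(e_i,e_j)\omega\bigr)
\]
on $p$-forms, where $R(e_i,e_j)$ acts as a derivation. The hypotheses of
\cite{CW} are as follows.

\begin{assumption}[Weitzenb\"ock bound]\label{ass:q}
The restriction of $R^M$ to any tangent hyperplane $W$ of $M$ satisfies
$q^{(p)}(R^M|_W)\ge p(m-p)$.
\end{assumption}

\begin{assumption}[$\Ric_p\ge p$]\label{ass:Ric}
Any orthonormal vectors $v,e_1,\dots,e_p$ tangent to $M$ satisfy
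$\sum_{a=1}^p\sec_M(v\wedge e_a)\ge p$.
\end{assumption}

Given an immersion $F:\Sigma^m\to M$ of a closed manifold with a unit normal
field $\nu$, put
\[
    \Phi_t(x)=\Phi(x,t)=\exp_{F(x)}(t\nu_x).
\]
The focal radius $r_f(F,M)$ is the supremum of all $r>0$ such that
$\Phi_t:\Sigma\to M$ is a well-defined immersion whenever $|t|<r$.

\begin{theorem}[Focal radius estimate, {\cite[Theorem 1.1]{CW}}]\label{thm:estimate}
Under Assumptions \ref{ass:q} and \ref{ass:Ric}, every two-sided immersion
$F:\Sigma^m\to M^{m+1}$ of a closed manifold with $b_p(\Sigma;\RR)\neq0$ has
\[
    r_f(F,M)\le\frac\pi4 .
\]
\end{theorem}

\begin{theorem}[Rigidity, {\cite[Theorem 1.2]{CW}}]\label{thm:rigidity}
In the situation of Theorem \ref{thm:estimate}, suppose that $\Sigma$ and $M$
are connected, that $M$ is complete, and that $r_f(F,M)=\pi/4$. Then $M$ has
constant sectional curvature $1$, so its universal cover is $S^{m+1}(1)$. Each
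local lift of $F$ to this sphere is locally congruent to \eqref{eq:Clifford}.
\end{theorem}

\subsection{Concrete curvature hypotheses}

According to \cite[Section 2]{CW}, both assumptions are satisfied for $p=1$ if
$\sec\ge1$, for $p=2$ if $\mathrm{PIC1}\ge1$ in the normalization used there,
and for all $p$ if the curvature operator is at least the identity.
Applications of the two theorems to isometric quotients and projective spaces
are given in \cite[Section 5]{CW}. We do not use or repeat these deductions.

\subsection{Strategy of proof}

Let $A(t)$ be the shape operator of the parallel hypersurface $\Phi_t$. To a
plane $P$ of dimension at least $p$, parallel along a normal geodesic, we
attach the angle
\[
    \theta_P(t)=t+\arctan\frac{\tr_PA(t)}{\dim P}.
\]
It is nonincreasing, which forces $|\theta_P|\le\pi/2-r_f$. When
$r_f\ge\pi/4$, the Bochner formula provides at every point a plane with
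$|\theta_P-\theta_{P^\perp}|=\pi/2$. This proves the estimate. At equality
both angles are extremal, and monotonicity determines $A(t)$. In terms of the
focal maps $f_\pm=\Phi_{\pm\pi/4}$, the result is the identity
\begin{equation}\label{eq:key}
    \Phi_t^*g_M=\sin^2 s\;f_+^*g_M+\cos^2 s\;f_-^*g_M,
    \qquad s=t+\frac\pi4 .
\end{equation}
By the constant rank theorem, $(f_+,f_-)$ is a local product chart, and
\eqref{eq:key} says that the ambient metric is a doubly warped product. Its
factors are round because the curvature of $M$ stays bounded as they collapse.

To reach the warped product, Chow--Wan analyze equality in the index form,
compute the radial curvature, show that the mixed components of $R^M$ vanish,
deduce from the Codazzi equation that the eigenspaces of $A$ are parallel, and
propagate the splitting in the normal direction \cite[Lemmas 4.3--4.9]{CW}.
They then prove roundness by mapping the focal fibres to normal spheres
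\cite[Proposition 4.10]{CW}. Lemma \ref{lem:Jacobi} and Proposition
\ref{prop:join} below replace all of these steps.

Several ingredients come from earlier work. From \cite{CW} we keep the use of
the Bochner formula on every parallel hypersurface, the use of the mean
curvature to fix multiplicities, and the closing density argument. The
extrinsic Weitzenb\"ock term was computed by Savo \cite{Savo}. Lemma
\ref{lem:angle} is Riccati comparison for partial traces, as in Chahine
\cite[Lemma 3.1]{Chahine}, written with the classical Pr\"ufer angle; the
resulting trace bound is due to Guijarro--Wilhelm \cite[Theorem 3.1]{GW20}.
Focal maps of constant rank are a classical tool in space forms \cite{CR}.
The closest argument to our splitting is that of Duan--Tian
\cite[proof of Proposition 2.3]{DT}, who use the two focal maps as a product
chart in the round sphere, where they are linear combinations of the position
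and the normal. Identity \eqref{eq:key} makes this chart available in an
ambient manifold not yet known to be round. The proofs below quote only
textbook facts \cite{Petersen,Sakai}.

Theorem \ref{thm:estimate} is proved in Section \ref{sec:estimate}, and Theorem
\ref{thm:rigidity} in Section \ref{sec:rigidity}.

\section{Proof of the focal radius estimate}\label{sec:estimate}

Assumptions \ref{ass:q} and \ref{ass:Ric} are in force from now on. Put
$L=r_f(F,M)$. For $|t|<L$, let $\Sigma_t$ denote $\Sigma$ with the metric
$g_t=\Phi_t^*g_M$, immersed in $M$ by $\Phi_t$. By the Gauss lemma,
$\partial_t\Phi$ is a unit normal to $\Sigma_t$. Thus $\Phi$ is a local isometry
from $(\Sigma\times(-L,L),dt^2+g_t)$ to $M$.

Fix $x\in\Sigma$ and let $\gamma(t)=\Phi(x,t)$. Using $dF$ and parallel
transport along $\gamma$, identify each hyperplane $\gamma'(t)^\perp$ with the
Euclidean space $(T_x\Sigma,g_0)$. The shape operator
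$A(t)X=\nabla_X\partial_t\Phi$ of $\Sigma_t$ and the operator
$B(t)X=R^M(X,\gamma')\gamma'$ become symmetric endomorphisms of $T_x\Sigma$.
The Jacobi fields $J(t)=d\Phi_t(X)$, $X\in T_x\Sigma$, satisfy
\begin{equation}\label{eq:J}
    J(0)=X,\qquad J'=AJ,\qquad J''=-BJ .
\end{equation}
Their values span $T_x\Sigma$ at each time, so $A'+A^2+B=0$. For a subspace
$P\subset T_x\Sigma$ with orthonormal basis $e_1,\dots,e_r$, define
\[
    u_P(t)=\frac1r\sum_{a=1}^r\langle A(t)e_a,e_a\rangle,
    \qquad
    \theta_P(t)=t+\arctan u_P(t).
\]

\begin{lemma}\label{lem:angle}
If $\dim P\ge p$, then $\theta_P$ is nonincreasing on $(-L,L)$ and
\[
    |\theta_P|\le\frac\pi2-L .
\]
If moreover $\theta_P'(t)=0$, then $A(t)X=\tan(\theta_P(t)-t)\,X$ for all
$X\in P$.
\end{lemma}

\begin{proof}
Averaging Assumption \ref{ass:Ric} over the $p$-element subsets of
$\{e_1,\dots,e_r\}$ gives $\sum_a\langle Be_a,e_a\rangle\ge r$. With $u=u_P$,
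the equation $A'=-A^2-B$ therefore yields
\[
    r(1+u^2)\,\theta_P'=r+ru^2+ru'
    \le ru^2-\sum_a|Ae_a|^2
    =-\sum_a|Ae_a-ue_a|^2 .
\]
This proves monotonicity and the last assertion. For $-L<t_1\le t\le t_2<L$ we
now have
\[
    t_2-\frac\pi2<\theta_P(t_2)\le\theta_P(t)\le\theta_P(t_1)<t_1+\frac\pi2 .
\]
In particular $L$ is finite. Let $t_1\to-L$ and $t_2\to L$.
\end{proof}

The same angles control the Weitzenb\"ock operator
$q_t=q^{(p)}(R^{\Sigma_t})$. Let $e_1,\dots,e_m$ be an orthonormal eigenbasis of
$A(t)$ at $x$, with eigenvalues $\kappa_1,\dots,\kappa_m$. For a $p$-element set
$I\subset\{1,\dots,m\}$, let $e^I$ be the corresponding basis $p$-form and let
$P_I=\operatorname{span}\{e_i:i\in I\}$.

\begin{lemma}\label{lem:q}
For every $p$-form $\omega=\sum_I\omega_Ie^I$ on $\Sigma_t$ at $x$,
\[
    \langle q_t\omega,\omega\rangle
    \ge p(m-p)\sum_I\bigl(1+u_{P_I}u_{P_I^\perp}\bigr)\,\omega_I^2 .
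\]
Each coefficient $1+u_Pu_{P^\perp}$ is a positive multiple of
$\cos(\theta_P-\theta_{P^\perp})$.
\end{lemma}

\begin{proof}
The Gauss equation reads $R^{\Sigma_t}=R^M|_{\gamma'(t)^\perp}+R_A$, where
\[
    R_A(X,Y)Z=\langle AY,Z\rangle AX-\langle AX,Z\rangle AY .
\]
By Assumption \ref{ass:q}, the first summand contributes at least
$p(m-p)|\omega|^2$. For the second, put $T_{ij}=e^i\wedge\iota_{e_j}$, so that
$R_A(e_i,e_j)$ acts on forms as $\kappa_i\kappa_j(T_{ij}-T_{ji})$. Let $i\ne j$.
Then $T_{ij}^2=0$, while $T_{ij}T_{ji}e^I$ equals $e^I$ if $i\in I$ and
$j\notin I$, and vanishes otherwise. Hence
\[
    q^{(p)}(R_A)e^I
    =\sum_{i\neq j}\kappa_i\kappa_jT_{ij}T_{ji}e^I
    =\sum_{i\in I,\ j\notin I}\kappa_i\kappa_j\,e^I
    =p(m-p)\,u_{P_I}u_{P_I^\perp}\,e^I ,
\]
which proves the inequality. The last assertion is the identity
$1+\tan\alpha\tan\beta=\cos(\alpha-\beta)/(\cos\alpha\cos\beta)$ for
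$\alpha=\arctan u_P$ and $\beta=\arctan u_{P^\perp}$.
\end{proof}

\begin{proposition}\label{prop:extremal}
Suppose that $\Sigma$ is connected, $b_p(\Sigma;\RR)\ne0$, and $L\ge\pi/4$. Then
$L=\pi/4$. Moreover, for every $x\in\Sigma$ and $|t|<\pi/4$ there is an
orthogonal decomposition $T_x\Sigma=E_+(t)\oplus E_-(t)$, with summands of
dimensions $p$ and $m-p$ in some order, such that
\[
    \theta_{E_\pm(t)}(t)=\pm\frac\pi4 .
\]
\end{proposition}

\begin{proof}
Since $m-p\ge p$, Lemma \ref{lem:angle} applies to every $p$-plane $P$ and to
its orthogonal complement. It gives
\begin{equation}\label{eq:chain}
    |\theta_P-\theta_{P^\perp}|\le|\theta_P|+|\theta_{P^\perp}|\le\pi-2L\le\frac\pi2 .
\end{equation}
So all coefficients in Lemma \ref{lem:q} are nonnegative.

Fix $t$. By the Hodge theorem, $\Sigma_t$ carries a harmonic $p$-form
$\omega\not\equiv0$. In the Bochner formula
\[
    \int_{\Sigma_t}\Bigl(|\nabla\omega|^2+\langle q_t\omega,\omega\rangle\Bigr)=0,
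\]
both terms are pointwise nonnegative, so both vanish identically. In
particular $\omega$ is parallel and has no zeros. At any given $x$, choose $I$
with $\omega_I\ne0$ and put $P=P_I$. By Lemma \ref{lem:q},
$\cos(\theta_P(t)-\theta_{P^\perp}(t))=0$. Hence equality holds throughout
\eqref{eq:chain}, and $L=\pi/4$. The two angles lie in $[-\pi/4,\pi/4]$ and
differ by $\pi/2$, so one is $\pi/4$ and the other is $-\pi/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:estimate}}

Restrict $F$ to a component of $\Sigma$ with $b_p\neq0$. This does not decrease
the focal radius, and Proposition \ref{prop:extremal} rules out $L>\pi/4$ on
that component. \qed

\section{Proof of rigidity}\label{sec:rigidity}

We now work under the hypotheses of Theorem \ref{thm:rigidity}. Thus $L=\pi/4$,
and by completeness $\Phi$ is defined and smooth on $\Sigma\times\RR$. We write
$s=t+\pi/4$, so that $|t|<\pi/4$ corresponds to $0<s<\pi/2$.

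\subsection{The metrics of the parallel hypersurfaces}

\begin{lemma}\label{lem:Jacobi}
There is a number $k\in\{p,m-p\}$ such that every tangent space has an
orthogonal decomposition $T_x\Sigma=E_+\oplus E_-$, independent of $t$, with
$\dim E_+=k$ and
\begin{align}
    A(t)X&=\cot s\;X_+-\tan s\;X_- &&\text{for } |t|<\pi/4,\label{eq:A}\\
    |d\Phi_t(X)|^2&=2\sin^2s\,|X_+|^2+2\cos^2s\,|X_-|^2 &&\text{for } |t|\le\pi/4.\label{eq:metric}
\end{align}
Here $X_\pm$ are the components of $X\in T_x\Sigma$ in $E_\pm$.
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and take $E_\pm(t)$ from Proposition \ref{prop:extremal}. The
functions $\tau\mapsto\theta_{E_\pm(t)}(\tau)$ are nonincreasing with values in
$[-\pi/4,\pi/4]$. Therefore $\theta_{E_+(t)}\equiv\pi/4$ on $(-\pi/4,t]$ and
$\theta_{E_-(t)}\equiv-\pi/4$ on $[t,\pi/4)$. The last assertion of Lemma
\ref{lem:angle} gives
\begin{align*}
    A(\tau)X&=\tan(\pi/4-\tau)\,X &&\text{for } X\in E_+(t),\ \tau\le t,\\
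    A(\tau)X&=-\tan(\pi/4+\tau)\,X &&\text{for } X\in E_-(t),\ \tau\ge t .
\end{align*}
Taking $\tau=t$, we see that $E_+(t)$ and $E_-(t)$ are the eigenspaces of $A(t)$,
with eigenvalues $\cot s>0$ and $-\tan s<0$. As this holds at every time, the
first line also shows that $E_+(t)\subset E_+(\tau)$ for $\tau\le t$.

The integer $k=\dim E_+(t)$ satisfies $\tr A(t)=k\cot s-(m-k)\tan s$. It is
therefore continuous in $(x,t)$, and hence constant. So the inclusions are
equalities, and $E_+(t)$ and its orthogonal complement do not depend on $t$.
This proves \eqref{eq:A}. Solving $J'=AJ$, $J(0)=X$ from \eqref{eq:J}, we find
\[
    d\Phi_t(X)=\sqrt2\,(\sin s\;X_++\cos s\;X_-).
\]
This gives \eqref{eq:metric} for $|t|<\pi/4$, and by continuity for
$t=\pm\pi/4$.
\end{proof}

\subsection{Splitting by the focal maps}

Let $S^k$ and $S^{m-k}$ be unit spheres. The map
\[
    \Psi:S^k\times S^{m-k}\times\left(-\frac\pi4,\frac\pi4\right)\to S^{m+1}(1),
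    \qquad
    \Psi(a,b,t)=(a\sin s,\ b\cos s),
\]
pulls the round metric back to $dt^2+\sin^2s\,g_{S^k}+\cos^2s\,g_{S^{m-k}}$. At
$t=0$ it parametrizes \eqref{eq:Clifford}, up to the order of the factors.

\begin{proposition}\label{prop:join}
Every point of $\Sigma$ has a neighborhood $U$ which can be identified with an
open subset of $S^k\times S^{m-k}$ in such a way that
$\Phi^*g_M=\Psi^*g_{S^{m+1}}$ on $U\times(-\pi/4,\pi/4)$.
\end{proposition}

\begin{proof}
Let $f_\pm=\Phi_{\pm\pi/4}:\Sigma\to M$. At $t=\pm\pi/4$, formula
\eqref{eq:metric} reads
\[
    |df_\pm(X)|^2=2|X_\pm|^2 .
\]
Substituting this back into \eqref{eq:metric} proves \eqref{eq:key}. It also
shows that $\ker df_\pm=E_\mp$, so $f_+$ and $f_-$ have constant ranks $k$ and
$m-k$. By the constant rank theorem, they map a neighborhood $U$ of the given
point into embedded submanifolds $N_+^k$ and $N_-^{m-k}$ of $M$. Denote the
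induced metrics on these by $h_+$ and $h_-$. Since $E_+\cap E_-=0$, the map
\[
    (f_+,f_-):U\to N_+\times N_-
\]
is an immersion between $m$-manifolds. After shrinking $U$, we use it to
identify $U$ with an open subset of $N_+\times N_-$. Then $E_\pm$ is tangent to
the factor $N_\pm$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:product}
    g_t=\sin^2s\;h_++\cos^2s\;h_- .
\end{equation}

It remains to show that $(N_\pm,h_\pm)$ are locally isometric to unit spheres.
This is automatic for a factor of dimension one. If $k\ge2$, take $x\in U$ and a
two-plane $\sigma\subset E_+\subset T_x\Sigma$. Its curvature in the Riemannian
product \eqref{eq:product} is $\sec_{h_+}(\sigma)/\sin^2s$. By \eqref{eq:A} and the
Gauss equation, the same curvature equals $\sec_M(d\Phi_t\,\sigma)+\cot^2s$. Thus
\[
    \sec_{h_+}(\sigma)=\cos^2s+\sin^2s\;\sec_M(d\Phi_t\,\sigma).
\]
The curvature of $M$ is bounded along the compact segment
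$\Phi(\{x\}\times[-\pi/4,\pi/4])$, so letting $s\to0$ gives
$\sec_{h_+}(\sigma)=1$. In the same way, a two-plane $\sigma\subset E_-$ satisfies
\[
    \sec_{h_-}(\sigma)=\sin^2s+\cos^2s\;\sec_M(d\Phi_t\,\sigma),
\]
and letting $s\to\pi/2$ gives $\sec_{h_-}(\sigma)=1$. A metric of constant
curvature $1$ is locally that of the unit sphere, so the proposition follows
after shrinking $U$ once more.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

By Proposition \ref{prop:join}, $\sec_M\equiv1$ on the open set
$\Omega=\Phi(\Sigma\times(-\pi/4,\pi/4))$. We claim that $\Omega$ is dense. Let
$y\in M$. As $M$ is complete and connected and $\Sigma$ is compact, there is a
shortest geodesic from $F(\Sigma)$ to $y$. It leaves the hypersurface
orthogonally, so $y=\Phi(x,t)$ for some $x$ and $t$ with $|t|=d(y,F(\Sigma))$.
A normal geodesic does not minimize the distance from a submanifold beyond a
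focal point \cite[Chapter III]{Sakai}; we apply this to an embedded piece of
$\Sigma$ around $x$. Both times $\pm\pi/4$ are focal, because
$\ker df_\pm=E_\mp\neq0$. Hence $|t|\le\pi/4$ and $y\in\overline\Omega$.

By continuity, $\sec_M\equiv1$ everywhere. The Killing--Hopf theorem then
identifies the universal cover of $M$ with $S^{m+1}(1)$.

Finally, let $\widetilde F$ be a local lift of $F$ to $S^{m+1}(1)$, restricted to
a connected neighborhood $U$ as in Proposition \ref{prop:join}. Its normal
exponential map $\widetilde\Phi$ is a lift of $\Phi$. So $\widetilde\Phi$ and
$\Psi$ are two local isometries from the same connected Riemannian manifold
$U\times(-\pi/4,\pi/4)$ to $S^{m+1}(1)$. Choose $Q\in O(m+2)$ such that
$\widetilde\Phi$ and $Q\circ\Psi$ have the same value and differential at one
point. Then they agree everywhere, and $\widetilde F=Q\circ\Psi|_{t=0}$
parametrizes an open piece of a Clifford hypersurface congruent to
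\eqref{eq:Clifford}. \qed

\end{document}
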